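\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\newcommand\Fp{\mathbb{F}_p}
\renewcommand\P{\mathbb{P}}
\newcommand\m{\mathfrak{m}}
\newcommand\OO{\mathcal{O}}
\newcommand\X{\mathcal{X}}
\newcommand\Y{\mathcal{Y}}
\newcommand\F{\mathscr{F}}
\newcommand\G{\mathscr{G}}
\newcommand\dF{\mathcal{F}}
\newcommand\dG{\mathcal{G}}
\newcommand\NN{\mathcal{N}}
\newcommand\RR{\mathcal{R}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
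\newtheorem{example}[theorem]{Example}

\title{Stability of pullback foliations under rational fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the pullback of a very general foliation by curves on a projective manifold of dimension at least three is stable, for every rational map with irreducible general fiber that neither contracts nor omits a divisor. The base locus and the fibers are otherwise arbitrary, and the source may deform. The statement is false to first order, and its proof is arithmetic. We deduce new irreducible components of the spaces of foliations on $\P^n$ in every codimension at least two.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\pi:X\dashrightarrow Y$ be a dominant rational map between complex projective varieties and $\G$ a foliation on $Y$. The stability problem asks whether the small deformations of $\F=\pi^\ast\G$ are obtained by deforming $\pi$ and $\G$. A positive answer for $X=\P^n$ produces an irreducible component of a space of foliations, and many of the known components were found in this way.

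In codimension one, stability was proved for linear maps to $\P^2$ in \cite{CLN82}, for generic maps to $\P^2$ in \cite{CLNE01}, and for split foliations and generic maps to weighted projective spaces in \cite{GAMQV22}. The introduction of this last article raises the problem of finding components given by pullbacks from other varieties. In higher codimension, pullbacks of foliations by curves on $\P^m$ are stable under linear maps \cite{CP08} and under generic maps \cite{CSLN16}; see \cite{CS18} for some branched maps $\P^4\dashrightarrow\P^3$. Perrella \cite{Per24} considered more general sources. He proved stability for morphisms whose fibers have no holomorphic $1$-forms, assuming that the morphism is already known to deform, and deduced it for split foliations of codimension one and generic maps from arithmetically Cohen--Macaulay manifolds to $\P^m$.

Each of these results on rational maps concerns a particular target and a base locus of a particular shape. We remove both restrictions. Let us say that $\pi$ is a \textit{rational fibration} if
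\begin{enumerate}[label=(\alph*)]
\item its general fiber is irreducible,
\item no prime divisor of $X$ is mapped into a subset of codimension $\geqslant2$,
\item every prime divisor of $Y$ is dominated by a prime divisor of $X$.
\end{enumerate}
Our main result is proved in Section~\ref{ssec:main}.

\begin{theorem}\label{main}
Let $\pi:X\dashrightarrow Y$ be a rational fibration from a normal projective variety to a projective manifold of dimension $m\geqslant3$. Let $M$ be a sufficiently ample line bundle on $Y$ (Definition~\ref{def:ample}) and $\G$ a very general foliation by curves with cotangent bundle $M$. Suppose that $(\X,\dF)$ is a deformation of $(X,\pi^\ast\G)$ over a smooth pointed curve $S$. Then, after replacing $S$ by an \'etale neighborhood, there exist a deformation $(\Y,\dG)$ of $(Y,\G)$ and a rational map $\Pi:\X\dashrightarrow\Y$ over $S$ such that
\[
\dF=\Pi^\ast\dG .
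\]
The map $\Pi$ is defined along $X$ outside a subset of codimension two in $X$, and it restricts to $\pi$.
\end{theorem}

The condition on $M$ depends only on $Y$. For $Y=\P^m$ it holds for foliations of every degree $d\geqslant2$. Nothing is assumed about the singularities of the base locus, the topology of the fibers or the cohomology of $X$, and the existence of $\Pi$ is part of the conclusion. On the other hand, we only treat very general foliations by curves, and we do not treat the case $m=2$.

Write $\Fol^q(\P^n)$ for the scheme of locally decomposable integrable twisted $q$-forms on $\P^n$ without zeros in codimension one, up to scalars.

\begin{theorem}\label{components}
Let $Y$ and $M$ be as in Theorem~\ref{main}, with $H^1(Y,T_Y)=0$. Let $\mathcal M$ be an irreducible component of the space of rational maps $\P^n\dashrightarrow Y$ whose general member is a rational fibration. Then the closure of the set of foliations $\pi^\ast\G$, for general $\pi\in\mathcal M$ and general $\G$ with cotangent bundle $M$, is an irreducible component of $\Fol^{m-1}(\P^n)$.
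\end{theorem}

This applies to every product of projective spaces of dimension $3\leqslant m<n$ and to maps of arbitrary degrees (Example~\ref{ex:fibrations}). The case of a single factor is the theorem of \cite{CP08,CSLN16}. With two factors, the first order version of Theorem~\ref{main} fails.

\begin{theorem}\label{nonreduced}
Let $3\leqslant m<n$, $Y=\P^1\times\P^{m-1}$ and $M=\OO(a,2)$ with $a\geqslant m\binom{m+2}{3}$. The component of $\Fol^{m-1}(\P^n)$ associated with the maps $\P^n\dashrightarrow Y$ given by linear forms is generically non-reduced.
\end{theorem}

We also find that one linear section is enough to recognize a pullback.

\begin{theorem}\label{sections}
Let $\pi:\P^n\dashrightarrow Y$ and $\G$ be as in Theorem~\ref{main}. Suppose that $[\omega]\in\Fol^{m-1}(\P^{n+r})$ restricts on $\P^n$ to a form without zeros in codimension one that defines $\pi^\ast\G$. Then $\omega$ defines the pullback of a foliation by curves on a deformation of $Y$.
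\end{theorem}

Here is an outline of the proof of Theorem~\ref{main}. We first show that the induced map from $X$ to the space of leaves of $\G$ deforms to all orders in a parameter $t$ of $S$. This gives local deformations of $\pi$ which differ by flows $\exp(\tau v)$ along $\G$. The obstruction to gluing them lies in the first cohomology of $\pi^\ast T_\G$ on the complement of the base locus, a group which need not vanish. We then work over a $p$-adic ring. The series $\exp(\tau v)$ contains the term $\tau^pv^p/p!$, and so it has integral coefficients only if $\tau$ vanishes modulo $p$. Hence local deformations of $\pi$ with integral coefficients glue modulo $p$ automatically. We show that they exist by describing the transverse symmetries of $\G$ in characteristic $p$. The resulting maps are rational, of degree bounded independently of $p$, and this brings us back to $\C$.

Reduction modulo $p$ was applied to the stability of pullbacks by Mendson and Pereira \cite{MP22}. They used the kernel of the $p$-curvature of a codimension one foliation to find components given by pullbacks from $\P^1\times\P^1$, and they report a computer calculation showing that one of these is generically non-reduced. The determinant studied in Section~\ref{sec:p} comes from \cite{Pe02}, and for generic foliations on $\P^2$ its reducedness was studied by Mendson \cite{Men22}.

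\section{Preliminaries}

In this section we fix our conventions, and we specify in which sense $\G$ is very general.

A \textit{foliation} on a normal variety is a saturated involutive subsheaf of its tangent sheaf. A foliation by curves $\G$ on $Y$ with cotangent bundle $M$ is given by a section $v\in H^0(Y,T_Y\otimes M)$. We also write $v$ for a local generator of $T_\G\simeq M^{-1}$. The normal sheaf $N=T_Y/T_\G$ has rank $q=m-1$ and carries Bott's partial connection
\[
\nabla:N\rightarrow M\otimes N,\qquad \nabla_vu=[v,u].
\]
Its pullback is a connection on $\pi^\ast N$ along $\F=\pi^\ast\G$. Sections killed by $\nabla$ are called \textit{flat}. If $v$ has isolated zeros, then $N$ has depth $m-1$ at these points and is reflexive.

\begin{definition}
A \textit{deformation} of $(X,\F)$ over a smooth pointed algebraic curve $(S,0)$ is a flat projective family $\X/S$ with central fiber $X$, together with an involutive subbundle $T_\dF\subseteq T_{\X/S}$ that restricts to $T_\F$. This subbundle is only required to be defined on an open subset of the smooth locus of $\X/S$ which contains $X$ outside codimension two.
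\end{definition}

On the smooth locus of $\X/S$, the family $\dF$ is defined by a twisted relative $q$-form whose restriction to $X$ has no zeros in codimension one. Therefore $T_\dF$ extends as a subbundle to all smooth points of $X$ at which $\F$ is regular. Every smooth curve mapping to $\Fol^q(\P^n)$ gives a deformation. By a deformation of $(Y,\G)$ we mean a smooth deformation of $Y$ together with deformations of $M$ and $v$.

\subsection{Very general foliations by curves}

\begin{definition}\label{def:ample}
An ample line bundle $M$ is \textit{sufficiently ample} if $Y$ is covered by Zariski open sets, with \'etale coordinates $x_1,\dots,x_m$ and trivializations of $M$, in which every field $\sum a_i(x)\partial_{x_i}$ with $\deg a_i\leqslant2$ extends to a global section of $T_Y\otimes M$.
\end{definition}

All large powers of an ample line bundle have this property, as one sees by clearing denominators on a finite affine cover. So do $\OO_{\P^m}(a)$ for $a\geqslant1$, and $\OO(a_1,\dots,a_r)$ on a product of projective spaces if all $a_i\geqslant2$.

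From now on $\pi$ and $M$ are as in Theorem~\ref{main}. Let $X'$ be the set of smooth points of $X$ where $\pi$ is defined. Choose a reduced hypersurface $\Sigma\subset Y$ such that the following hold over $Y\setminus\Sigma$ (see \cite[II.6]{Del70} and \cite{Del71}):
\begin{itemize}
\item the morphism $X'\rightarrow Y$ is smooth and surjective, with irreducible fibers;
\item $\mathcal H=R^1\pi_\ast\Omega^\bullet_{X'/Y}$ is a vector bundle with its Gauss--Manin connection, and the associated local system underlies an integral, graded polarizable variation of mixed Hodge structure.
\end{itemize}
All these data are defined over a finitely generated ring $A_0\subset\C$, as is a basis of $H^0(Y,T_Y\otimes M)$. We say that $\G$ is \textit{very general} if the coordinates $a=(a_j)$ of $v$ in this basis are algebraically independent over $A_0$.

\begin{lemma}\label{generic}
The set $\Sing\G$ is finite, nonempty and disjoint from $\Sigma$. At each of its points the eigenvalues of $v$ are linearly independent over $\Q$. No subvariety of $\Sigma$ of dimension $\geqslant m-2$ is invariant by $\G$.
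\end{lemma}

\begin{proof}
The sections of $T_Y\otimes M$ generate $1$-jets. Vanishing at a given point imposes $m$ conditions on $v$, and a given rational relation among the eigenvalues imposes one more. Zeros exist because a non-degenerate zero persists under perturbation. This proves the first two assertions.

The components of $\Sigma$ and the positive dimensional components of $\Sing\Sigma$ are fixed, so they are not invariant. If $x$ is an equation of $\Sigma$ at a smooth point, the invariant subvarieties of $\Sigma$ lie in $\{v(x)=v^2(x)=0\}$. At each point these are two conditions on $v$, so this locus has codimension at least two in $\Sigma$.
\end{proof}

Let $X^\circ\subseteq X'$ be the set of regular points of $\F$ which are not mapped to $\Sing\G$. Its complement in $X$ has codimension at least two, and it coincides with $X'$ over $Y\setminus(\Sigma\cup\Sing\G)$. We regard $\pi$ as a morphism $X^\circ\rightarrow Y$. Fix a finite affine cover $\{V_\alpha\}$ of $Y$ with generators $v_\alpha$ of $T_\G$. Fix also a finite affine cover $\{U_i\}$ of $X^\circ$ such that $\pi(U_i)\subseteq V_{\alpha(i)}$ and $v_{\alpha(i)}(x_i)$ has no zeros on $\pi(U_i)$, for some $x_i\in\OO(V_{\alpha(i)})$. We put $v_i=v_{\alpha(i)}/v_{\alpha(i)}(x_i)$, so that $v_i(x_i)=1$.

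\subsection{Reduction modulo $p$}\label{ssec:reduction}

Fix a deformation $(\X,\dF)$ and a local parameter $t$ of $S$ at $0$. Everything is defined over a finitely generated ring $A\subset\C$, which we may enlarge when convenient. After localizing, $A$ is smooth over $\Z$ and flat over $A_0[a]$.

For each large prime $p$ choose a minimal prime $\mathfrak p$ of $pA$. Let $k=k_p$ be an algebraic closure of its residue field and $W$ the ring of Witt vectors of $k$. By flatness, the $a_j$ remain algebraically independent in $k$ over the image of $A_0$. By smoothness, $A\rightarrow k$ lifts to $A\rightarrow W$. This lift is injective, since $A_{\mathfrak p}$ is a discrete valuation ring with uniformizer $p$. As $k$ is countable, there is an embedding $W\subset\C$ extending $A\subset\C$.

For large $p$ the geometric properties of $X$, $X^\circ$, $Y$, $\Sigma$ and $\pi$ listed above persist over $k$, and $\Sing\G$ remains finite. Moreover
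\begin{equation}\label{kodaira}
H^i(Y,M^{-j})=0\qquad(i\leqslant2,\ j\geqslant1),
\end{equation}
over $\C$ by Kodaira's theorem and over $k$ by \cite[Cor.~2.8]{DI87}.

\section{Generic vector fields in positive characteristic}\label{sec:p}

The goal of this section is to describe the flat sections of $N$ over $k$. The $p$-th power of a vector field is again a vector field, and the fields $\xi_j=v^{p^j}$ commute with each other. In local coordinates we consider the function
\[
f=f_v=\det(v,\xi_1,\dots,\xi_q).
\]
The formulas of Hochschild and Jacobson for the $p$-th power of a multiple and of a sum of derivations give, by induction on $j$,
\begin{equation}\label{rescale}
(uv)^{p^j}\equiv u^{p^j}\xi_j \mod \OO v+\OO\xi_1+\dots+\OO\xi_{j-1}.
\end{equation}
Hence $f$ depends on the generator and on the coordinates only up to a unit. We write $\m_y^{[p]}$ for the ideal generated by the $p$-th powers of the functions vanishing at $y$.

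\subsection{Quadratic vector fields}

\begin{lemma}\label{cyclic}
Set $x_0=0$. For general $\lambda_i,\varepsilon_i\in k$, the function $1+x_q$ is a cyclic vector for the derivation
\[
w=\sum_{i=1}^q\big(\lambda_i(x_i+x_i^2)+\varepsilon_ix_{i-1}\big)\partial_{x_i},
\]
viewed as an endomorphism of $k(x_1,\dots,x_q)$ over $E=k(x_1^p,\dots,x_q^p)$.
\end{lemma}

\begin{proof}
Let $B_i=k[x_1,\dots,x_i]/(x_1^p,\dots,x_i^p)$. It suffices to prove that $1+x_q$ is cyclic in $B_q$. The eigenvalues of $w$ on $B_i$ are the $p^i$ distinct elements of $\Fp\lambda_1+\dots+\Fp\lambda_i$, and the maximal ideal is the sum of the eigenspaces with nonzero eigenvalue. So it is enough to show, by induction on $i$, that $x_i$ has a nonzero component in each of these eigenspaces.

Write $\lambda=\lambda_i$, $\varepsilon=\varepsilon_i$, and let $x_{i-1}=\sum_{s\neq0}c_s$ be the decomposition into eigenvectors. The element $z=x_i/(1+x_i)$ satisfies $w(z)=\lambda z+\varepsilon x_{i-1}(1-z)^2$. Modulo $\varepsilon^2$ we therefore have
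\[
z=\zeta+\varepsilon\sum_sc_s\Big(\frac1{s-\lambda}-\frac{2\zeta}{s}+\frac{\zeta^2}{s+\lambda}\Big),\qquad w(\zeta)=\lambda\zeta .
\]
Now expand $x_i=z/(1-z)$. For $0<j<p$ and $s\neq0$, its components of eigenvalues $j\lambda$, $s$ and $s+j\lambda$ are, modulo $\varepsilon^2$,
\[
\zeta^j,\qquad\frac{\varepsilon c_s}{s-\lambda},\qquad
\varepsilon c_s\zeta^j\Big(\frac{j+1}{s-\lambda}-\frac{2j}{s}+\frac{j-1}{s+\lambda}\Big).
\]
As $p>2$, none of them vanishes for general $\lambda$. The exact components are polynomial in $\varepsilon$, and the claim follows.
\end{proof}

\begin{proposition}\label{quadratic}
Let $Q$ be the space of polynomial vector fields of degree $\leqslant2$ on $\A^m_k$. The cone $\{v\in Q:f_v\in\m_0^{[p]}\}$ has codimension at least two in $Q$.
\end{proposition}

\begin{proof}
Write $f=\sum f_Ix^I$, where $I\in\{0,\dots,p-1\}^m$ and $f_I\in k[Q][x_1^p,\dots,x_m^p]$. The $f_I$ vanish simultaneously at $(v,y)$ exactly when $f_v\in\m_y^{[p]}$. Since translations preserve $Q$, it suffices to show that the greatest common divisor $b$ of the $f_I$ in this ring is constant. The polynomial $b$ is homogeneous in $v$. It is invariant under translations, and invariant up to scalars under linear changes of coordinates. Suppose that it is not constant. Then its degree in $v$ is positive.

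Consider the fields that vanish at $0$ and have lower triangular linear part, with diagonal entries $\lambda_1,\dots,\lambda_m$. If the $\lambda_i$ are linearly independent over $\Fp$, the lowest term of $f_v$ in linear eigencoordinates is the Moore determinant $\det(\lambda_i^{p^j})\neq0$ times $z_1\cdots z_m$. So $b(v,0)\neq0$. It follows that, on this subspace, $b(v,0)$ is a nonzero constant times a product of linear forms in the $\lambda_i$ with coefficients in $\Fp$. By symmetry on the diagonal fields, this product involves $\lambda_m$.

Take $w$ as in Lemma~\ref{cyclic}, put $h=1+x_q$, and consider
\[
v_\mu=w+(\mu x_m+h)\,\partial_{x_m}.
\]
By the computation above $f_w\neq0$. Hence $\chi(w)=0$ for a polynomial $\chi(T)=T^{p^q}+\sum_{j<q}c_jT^{p^j}$ with rational coefficients. These lie in $E$ because the $w^{p^j}$ commute. The derivation $\chi(v_\mu)$ kills $x_1,\dots,x_q$, and evaluating it on $x_m$ gives
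\[
f_{v_\mu}=\pm f_w\cdot\big(\chi(\mu)x_m+g(\mu)\big),\qquad g(\mu)=\frac{\chi(w)-\chi(\mu)}{w-\mu}\,(h).
\]
The polynomial $b(v_\mu,x)$ divides $f_{v_\mu}$ and is a polynomial in $x_m^p$. So it does not depend on $x_m$, and it belongs to $E[\mu]$. For $\mu\neq0$ the field $v_\mu$ vanishes at $(0,\dots,0,-1/\mu)$, with triangular linear part and $\lambda_m=\mu$. Thus $b(v_\mu,x)$ has positive degree in $\mu$. Let $\nu\in\overline E$ be one of its roots. Since $b(v_\mu,x)$ divides $g(\mu)$, we get $g(\nu)=0$ in $k(x_1,\dots,x_q)\otimes_E\overline E$. But $g(\nu)$ is a monic polynomial in $w$ of degree $p^q-1$ applied to $h$. This contradicts Lemma~\ref{cyclic}.
\end{proof}

\subsection{Transverse symmetries}

We return to the foliation $\G$ on $Y_k$. If $\Fr$ is the absolute Frobenius, the map $\nabla:\Fr_\ast N\rightarrow\Fr_\ast(M\otimes N)$ is $\OO_Y$-linear. Let $\NN$ be its kernel, and let $\Gamma=\{y:f\in\m_y^{[p]}\}$.

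\begin{proposition}\label{symmetries}
The following hold over $k$.
\begin{enumerate}[label=(\roman*)]
\item The function $f$ has multiplicity less than $p$ along every prime divisor, and it does not vanish identically on any component of $\Sigma$. The set $\Gamma\cap\Sigma$ has codimension at least three in $Y$.
\item The sheaf $\NN$ is locally free with basis $\xi_1,\dots,\xi_q$. It has a filtration with successive quotients $M^{-1},M^{-p},\dots,M^{-p^{q-1}}$.
\item The sheaf $\coker\nabla$ is locally free on $\{f\neq0\}$. Outside $\Gamma\cup\Sing\G$, the sheaf $\NN$ is locally a direct summand of $\Fr_\ast N$.
\item The flat sections of $\pi^\ast N$ on $X^\circ$ are locally the sums $\sum g_j^p\,\pi^\ast\xi_j$ with $g_j$ regular.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix $y\in Y$. The sections $v$ with $f_v\in\m_y^{[p]}$ form a cone. By Definition~\ref{def:ample} and Proposition~\ref{quadratic} it meets a linear subspace in codimension at least two, so it has codimension at least two. In the same way $f_v(y)\neq0$ for some $v$. Since $v$ is generic, a dimension count shows that $\Gamma$ and $\Gamma\cap\Sigma$ have codimension at least two in $Y$ and $\Sigma$ respectively, and that $f$ is nonzero on each component of $\Sigma$. A divisor along which $f$ has multiplicity $\geqslant p$ would lie in $\Gamma$.

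(ii) The $\xi_j$ are flat and generically form a basis of $N$. If $\sum c_j\xi_j$ is a flat section, then $c_j$ is killed by $v$ and hence by all its powers. So $dc_j=0$ and $c_j=g_j^p$. By Cramer's rule $fc_j$ is regular, and then $g_j$ is regular by (i). The filtration comes from \eqref{rescale}.

(iii) If $f(y)\neq0$, then $N$ has a flat basis at $y$ and the powers of $v$ generate $T_Y$. So the kernel of $\nabla$ on the fiber $N/\m_y^{[p]}N$ of $\Fr_\ast N$ has dimension $q$, and $\nabla$ has constant rank. If the $\xi_j$ are linearly dependent over $k$ in this fiber at a regular point $y$ of $\G$, then $f\in\m_y^{[p]}$.

(iv) Generically $T_X$ is spanned by $T_{X/Y}$ and the $p^j$-th powers of a lift of $v$. We can thus argue as in (ii), provided that $\pi^\ast f$ has multiplicities less than $p$. By condition (b), each component of its divisor dominates a component of $\{f=0\}$. The latter is not contained in $\Sigma$, so $\pi$ is smooth over its generic point and the multiplicities agree.
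\end{proof}

\section{Deformations of maps to the space of leaves}

In this section we show that, in characteristic zero, $\pi$ deforms to all orders up to flows along $\G$.

Let $R$ be $\C$ or $W$, and $R_n=R[t]/(t^n)$. We denote by $U_{i,n}$ the thickening of $U_i$ over $R_n$ given by $\X$. Let $(Y_n,\G_n)$ be a deformation of $(Y,\G)$ over $R_n$ and $\psi$ a local lift of $\pi$ with values in $Y_n$. Given a generator $v$ of $\G_n$ and a function $\tau$ on the source which is divisible by $t$, we define a new lift $\exp(\tau v)\psi$ over $R\otimes\Q$ by
\[
\big(\exp(\tau v)\psi\big)^\ast g=\sum_{j\geqslant0}\frac{\tau^j}{j!}\,\psi^\ast(v^jg).
\]
We say that these two lifts are \textit{related}. The operation is additive in $\tau$. If $\varphi=\exp(\tau v)\psi$ and $v(x)=1$, then $\tau=\varphi^\ast x-\psi^\ast x$. Over $\C$, two lifts $\varphi$ and $\psi$ are related if and only if $\varphi^\ast y_j=\psi^\ast y_j$ for a complete system $y_1,\dots,y_q$ of local holomorphic first integrals of $\G_n$.

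\begin{definition}\label{def:approx}
An \textit{approximation of order $n$} over $R$ is a deformation $(Y_n,\G_n)$ over $R_n$ together with lifts $\varphi_i:U_{i,n}\rightarrow Y_n$ of $\pi$ such that $d\varphi_i(T_\dF)\subseteq\varphi_i^\ast T_{\G_n}$, and such that $\varphi_i$ and $\varphi_j$ are related on $U_i\cap U_j$.
\end{definition}

The following lemma replaces the hypothesis on the $1$-forms of the fibers made in \cite{Per24}.

\begin{lemma}\label{vanishing}
Over $\C$, the bundle $\mathcal H\otimes N$ has no nonzero section on $Y\setminus(\Sigma\cup\Sing\G)$ which is flat along $\G$.
\end{lemma}

\begin{proof}
Such a section maps the local system of $\mathcal H^\vee$ to the sheaf of flat holomorphic sections of $N$. Its image $\mathbb V$ is a local system of rank $r\geqslant1$. At a general point of $\Sigma$ there are coordinates $(x,y_1,\dots,y_q)$ with $\Sigma=\{x=0\}$ and $v=\partial_x$. A multivalued flat section on $\{x\neq0\}$ depends only on the $y_j$, so it is single-valued and extends across $\Sigma$. Hence $\mathbb V$ and the map $\mathbb V\otimes\OO\rightarrow N$ extend outside codimension two, and then to all of $Y$.

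This map is injective. Otherwise, near a singular point of $\G$, a shortest meromorphic relation among the elements of a basis of $\mathbb V$ would give a nonconstant meromorphic first integral. After subtracting a constant, its initial form would be a nonconstant rational first integral of the linear part of $v$. This is excluded by Lemma~\ref{generic}.

By \cite[Cor.~4.2.8]{Del71}, a complex local subsystem of a polarizable integral variation of Hodge structure on a smooth algebraic variety has determinant of finite order. Applying this to the weight graded pieces of $\mathcal H^\vee$, we see that $\det\mathbb V$ has finite order. We obtain a nonzero flat algebraic section of $(\wedge^rN)^{\vee\vee}$ on a finite \'etale cover of $Y$.

Enlarge $A$ and reduce this section modulo a large prime. Its coefficients in the basis $\xi_{j_1}\wedge\dots\wedge\xi_{j_r}$ are $p$-th powers, and they become regular after multiplication by $f$. As in Proposition~\ref{symmetries}(ii), it is a nonzero section of the pullback of $\wedge^r\NN$. This is impossible, because $\wedge^r\NN$ is filtered by negative powers of $M$.
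\end{proof}

\begin{proposition}\label{extension}
Over $\C$, every approximation of order $n$ extends to one of order $n+1$.
\end{proposition}

\begin{proof}
For an affine open set $V\subseteq Y$, an \textit{extension over $V$} consists of extensions to order $n+1$ of $(Y_n,\G_n)|_V$ and of the maps $\varphi_i|_{\pi^{-1}V}$, subject to the conditions of Definition~\ref{def:approx}.

Choose arbitrary extensions of these objects. If $y=(y_1,\dots,y_q)$ are local first integrals of the extended foliation, we can write
\[
d_\dF(\varphi_i^\ast y)=t^na_i,\qquad\varphi_i^\ast y-\varphi_j^\ast y=t^nb_{ij}.
\]
This defines a \v Cech cocycle $(a_i,b_{ij})$ of degree one in the complex $\Omega^\bullet_\F\otimes\pi^\ast N$ on $\pi^{-1}V$. We can correct the foliation by $\gamma\in(M\otimes N)(V)$, and the maps by sections $s_i$ of $\pi^\ast N$. The result is an extension over $V$ exactly when
\begin{equation}\label{local}
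\nabla s_i-\pi^\ast\gamma=a_i,\qquad s_i-s_j=b_{ij}.
\end{equation}

\textit{Step 1: uniqueness.} The difference $(\gamma,s)$ of two solutions satisfies $\nabla s=\pi^\ast\gamma$, so $s$ is constant along the fibers. By condition (a) we have $s=\pi^\ast u$ and $\gamma=\nabla u$ for a rational section $u$ of $N$. If $s$ is regular then so is $u$, by condition (c). Lifting $u$ to a vector field, we see that any two extensions over $V$ are isomorphic, up to replacing the maps by related ones. The isomorphisms which are the identity modulo $t^n$ form a torsor under $T_\G(V)$. Consequently, if extensions exist locally, the obstruction to gluing them lies in $H^2(Y,T_\G)$, which is zero by \eqref{kodaira}. It remains to solve \eqref{local}.

\textit{Step 2: the open set $Y\setminus(\Sigma\cup\Sing\G)$.} Suppose that $V$ lies in this set. The sequence $0\rightarrow\pi^\ast M\rightarrow\Omega^1_\F\rightarrow\Omega^1_{X^\circ/Y}\rightarrow0$ induces an exact sequence
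\[
(M\otimes N)(V)\rightarrow\mathbb H^1\big(\pi^{-1}V,\Omega^\bullet_\F\otimes\pi^\ast N\big)\rightarrow(\mathcal H\otimes N)(V)\rightarrow(M\otimes\mathcal H\otimes N)(V).
\]
The last map is the tensor product of the Gauss--Manin and Bott connections \cite{KO68}. The image of our cocycle in $(\mathcal H\otimes N)(V)$ is thus flat, and it does not depend on any choice. These images glue as $V$ varies, so they vanish by Lemma~\ref{vanishing}. Hence \eqref{local} has a solution.

\textit{Step 3: codimension one.} For arbitrary $V$, Step 2 gives a solution $(\gamma,s_i)$ which is regular over a dense open subset. We are free to add $(\nabla u,\pi^\ast u)$ to it, with $u$ rational. Let $E$ be a component of $\Sigma\cap V$. Since $\G$ is generically transverse to $E$, we can use this freedom to arrange that $\gamma$ has at most a simple pole along $E$.

Let $D\subset X^\circ$ be a prime divisor dominating $E$, which exists by (c). At general points we can choose analytic coordinates in which
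\[
E=\{x=0\},\quad v=\partial_x,\quad D=\{z=0\},\quad\pi(z,y,y')=(z^e,y).
\]
Write $\gamma=g(x,y)\,dx$ in a flat basis of $N$. By \eqref{local}, $\partial_zs_i-ez^{e-1}g(z^e,y)$ is holomorphic. A derivative has no residue, so $\gamma$ is regular along $E$. Then $\partial_zs_i$, and therefore $s_i$, is regular along every such $D$.

\textit{Step 4: codimension two.} We have shown that \eqref{local} is locally solvable outside a closed set $Z\subseteq V\cap(\Sigma\cup\Sing\G)$ of codimension at least two. By Step 1 the local solutions form a torsor under $N$. Its class
\[
c\in H^1(V\setminus Z,N)=H^2_Z(V,N)
\]
satisfies $\nabla c=0$, since $\nabla c$ is the coboundary of the local sections $\gamma$. To prove $c=0$ it suffices to check the points of $Z$ where $N$ has depth two. These are the generic points of the components of codimension two and, if $m=3$, the singular points of $\G$.

A component of codimension two is not invariant, by Lemma~\ref{generic}. At its generic point we can thus choose $v$ and a function $x$ vanishing on it with $v(x)=1$. Some power of $x$ kills $c$, and $\nabla_v(x^jc)=jx^{j-1}c$. Hence $c=0$ there.

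If $m=3$ and $y\in\Sing\G$, then $H^2_y(N)$ is the kernel of $H^3_y(\OO)\rightarrow H^3_y(T_Y)$. As the zero of $v$ is non-degenerate, this kernel is spanned by the class of $1/(x_1x_2x_3)$. The operator $\nabla_v$ multiplies it by minus the sum of the eigenvalues, which is nonzero. Again $c=0$.

So \eqref{local} has a solution over $V\setminus Z$. By (b), the set $\pi^{-1}Z$ has codimension at least two, and the solution extends over $V$.
\end{proof}

\section{Deformations of pullbacks under rational fibrations}

We now construct approximations over $W$, show that they glue modulo $p$, and prove Theorem~\ref{main}.

\subsection{Integral approximations}

Consider the following flat $W$-modules, where multiple indices denote intersections:
\[
C^0=\prod T_Y(V_\alpha),\qquad C^1=\prod T_Y(V_{\alpha\beta})\times\prod(M\otimes N)(V_\alpha)\times\prod\pi^\ast N(U_i).
\]
They are the first two terms of a complex $C^0\rightarrow C^1\rightarrow C^2$ with differentials
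\begin{align*}
\delta(u)&=\big(u_\alpha-u_\beta,\ \nabla u_\alpha,\ \pi^\ast u_{\alpha(i)}\big),\\
\delta(\theta,\gamma,s)&=\big(\theta_{\alpha\beta}+\theta_{\beta\kappa}-\theta_{\alpha\kappa},\ \gamma_\alpha-\gamma_\beta-\nabla\theta_{\alpha\beta},\
\nabla s_i-\pi^\ast\gamma_{\alpha(i)},\ s_i-s_j-\pi^\ast\theta_{\alpha(i)\alpha(j)}\big).
\end{align*}
Over $k$, let $\RR\subset\pi^\ast N$ be the sheaf of sections of the form $g^p\,\pi^\ast\xi_1$ with $g$ regular.

\begin{lemma}\label{exact}
Suppose that $z\in C^1\otimes k$ satisfies $\delta z=(0,0,0,r_{ij})$ with $r_{ij}\in\RR(U_{ij})$. Then
\[
z=\delta u+(0,0,r_i)
\]
with $u\in C^0\otimes k$ and $r_i\in\RR(U_i)$. If all $r_{ij}$ vanish, so do all $r_i$.
\end{lemma}

\begin{proof}
Write $z=(\theta,\gamma,s)$. We first solve the system
\begin{equation}\label{system}
u_\alpha-u_\beta=\theta_{\alpha\beta},\qquad\nabla u_\alpha=\gamma_\alpha
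\end{equation}
in $N$. It is solvable near a point when $\gamma_\alpha$ vanishes in $\coker\nabla$ at this point, and the local solutions then form a torsor under $\NN$.

Outside $\Sigma\cup\Sing\G$ the map $\pi$ has \'etale local sections. Pulling back $\nabla s_i=\pi^\ast\gamma_{\alpha(i)}$ by them shows that \eqref{system} is locally solvable there. Since $\coker\nabla$ is locally free on $\{f\neq0\}$, it is locally solvable on this set too. What remains is the set $Z=\Sing\G\cup(\Sigma\cap\{f=0\})$, of codimension at least two. A point of $Z$ outside $\Gamma\cup\Sing\G$ has a neighborhood $V$ with a linear retraction $\rho:\Fr_\ast N\rightarrow\NN$. The local solutions killed by $\rho$ are unique, so they glue on $V\setminus Z$ and extend to $V$.

We thus have a torsor under $\NN$ outside $Z'=\Sing\G\cup(\Gamma\cap\Sigma)$, which has codimension at least three. By Proposition~\ref{symmetries}(ii) and \eqref{kodaira},
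\[
H^1(Y\setminus Z',\NN)=H^1(Y,\NN)=0.
\]
So \eqref{system} has a solution on $Y\setminus Z'$, and hence on $Y$ because $N$ is reflexive. As $H^1(Y,T_\G)=0$, it lifts to a solution in $T_Y$.

Subtracting $\delta u$, we may assume that $\theta=\gamma=0$. Then the $s_i$ are flat and $s_i-s_j\in\RR$. By Proposition~\ref{symmetries}(iv), the sheaf of flat sections of $\pi^\ast N$ has a filtration with quotients $\pi^\ast M^{-p^j}$, whose first step is $\RR$. These line bundles have no nonzero sections on $X^\circ$, since $M$ is ample, $\pi$ is dominant and $\OO(X^\circ)=k$. Hence the global section defined by the $s_i$ modulo $\RR$ is zero. If $s_i=s_j$, then $s_i=0$ for the same reason.
\end{proof}

\begin{lemma}\label{flows}
Let $\varphi$ and $\psi$ be lifts of $\pi$ over $W_{n+1}$, defined on the same affine open set and with the same target, which are related modulo $t^n$. Suppose that $v(x)=1$, put $\tau=\varphi^\ast x-\psi^\ast x$, and write
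\[
\varphi^\ast-\big(\exp(\tau v)\psi\big)^\ast=t^nb.
\]
Then $\varphi\equiv\psi$ modulo $(p,t^{\lceil n/p\rceil})$. Moreover $pb$ is defined over $W$, and its reduction is of the form $g^p\,\pi^\ast\xi_1$, with $g=0$ unless $p$ divides $n$.
\end{lemma}

\begin{proof}
For $j\geqslant1$ the number $p^j/j!$ lies in $pW$. So $\exp(p\tau'v)\psi$ is defined over $W$ and is congruent to $\psi$ modulo $p$. This settles the case where $p$ divides $\tau$. Otherwise it reduces us to the case $\tau=t^eg$, with $e\geqslant1$ and $g\not\equiv0$ modulo $(p,t)$. Modulo $t^{ep+1}$, the only term of $\exp(\tau v)\psi$ with a denominator is
\[
t^{ep}g^p\,\pi^\ast v^p/p!\,.
\]
This term is not integral, because $\xi_1\neq0$ over $k$. Since $\exp(\tau v)\psi$ agrees with $\varphi$ modulo $t^n$, we get $ep\geqslant n$. Both assertions follow.
\end{proof}

\begin{proposition}\label{formal}
For every large prime $p$ there exist a formal deformation $(\widehat\Y,\widehat\dG)$ of $(Y,\G)$ over $k[[t]]$ and a morphism $\varphi:\widehat\X^\circ\rightarrow\widehat\Y$ which lifts $\pi$ and satisfies $d\varphi(T_\dF)\subseteq\varphi^\ast T_{\widehat\dG}$. Here $\widehat\X^\circ$ is the completion of $\X_k$ along $X^\circ_k$.
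\end{proposition}

\begin{proof}
The map $\pi$ gives an approximation of order one over $W$. Given one of order $n$, we construct one of order $n+1$ which extends $(Y_n,\G_n)$ and whose maps agree with the given ones modulo $t^{\lceil n/p\rceil}$.

Lift arbitrarily to $W_{n+1}$ the charts $V_\alpha$, their gluing maps, the generators $v_\alpha$, and the maps $\varphi_i$ with values in $V_{\alpha(i)}$. These data form an approximation if four conditions hold: the gluing maps form a cocycle, they preserve the foliations, the $\varphi_i$ send $T_\dF$ to the foliation, and the $\varphi_i$ are related. The coefficients of $t^n$ in the four defects form an element $b\in C^2[1/p]$. Changing the gluing maps, the generators and the maps by $t^nz$, with $z\in C^1[1/p]$, changes $b$ into $b+\delta z$.

The first three components of $b$ are integral. By Lemma~\ref{flows}, $pb$ is integral and reduces to $(0,0,0,r_{ij})$ with $r_{ij}\in\RR$, where $r_{ij}=0$ unless $p$ divides $n$.

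By Proposition~\ref{extension} and the embedding $W\subset\C$, the linear equation $\delta z=-b$ has a solution over $\C$. So it has a solution $z\in C^1[1/p]$. Suppose that $p^ez$ is integral, with $e\geqslant2$. Its reduction is a cocycle, so by Lemma~\ref{exact} we can lower $e$ by subtracting a coboundary from $z$. Once $e=1$, a last application of the lemma gives a solution
\[
z=z'+\big(0,\,0,\,g_i^p\,\pi^\ast\eta_i/p\big).
\]
Here $z'$ and the functions $g_i$ are integral, $\eta_i$ is a vector field over $W$ which reduces to $v_i^p$, and $g_i=0$ unless $p$ divides $n$.

Correct the data by $z$. The pair $(Y_{n+1},\G_{n+1})$ is defined over $W$. The corrected map $\varphi_i$ is integral except for the term $t^ng_i^p\,\pi^\ast\eta_i/p$. If $p$ divides $n$, we replace it by the related map
\[
\exp\big(t^{n/p}g_iv_i\big)\varphi_i .
\]
This adds integral terms and the term $t^ng_i^p\,\pi^\ast v_i^p/p!$. Since $(p-1)!\equiv-1$ modulo $p$, the two denominators cancel. The induction is complete.

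The maps $\varphi_i$ so constructed converge $t$-adically. By Lemma~\ref{flows}, the reductions modulo $p$ of their limits agree on the overlaps.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ssec:main}

Fix a very ample power $M^\ell$ with $H^1(Y,M^\ell)=0$ and a basis $y_0,\dots,y_r$ of its sections. This basis lifts to $\widehat\Y$. By Grothendieck's existence theorem, $(\widehat\Y,\widehat\dG)$ comes from a foliated smooth subscheme of $\P^r$ over $k[[t]]$.

We next bound the degree of $\varphi$ by Siegel's counting argument. Let $L=\pi^\ast M^\ell$, and let $\OO_\X(1)$ be relatively ample. Since $X\setminus X^\circ$ has codimension at least two, $h^0(X^\circ,L(d))$ and $h^0(X,\OO(d))$ are, for large $d$, polynomials with the same leading term. Fix $d$ such that $\OO_X(d)$ has no higher cohomology and
\[
h^0(X^\circ,L(d))<2\,h^0(X,\OO(d)).
\]
The same conditions hold over $k$ for large $p$. The $k[[t]]$-module $H^0(\widehat\X^\circ,\varphi^\ast\OO(1)\otimes\OO_\X(d))$ is $t$-adically separated, and its reduction modulo $t$ embeds in $H^0(X^\circ,L(d))$. So it is generated by $h^0(X^\circ,L(d))$ elements. On the other hand, $H^0(\X_{k[[t]]},\OO(d))$ is free of rank $h^0(X,\OO(d))$. Hence, for all $i$ and $j$, the map $(P,Q)\mapsto P\varphi^\ast y_j-Q\varphi^\ast y_i$ has a nonzero kernel. After dividing by a power of $t$ we obtain
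\[
\varphi^\ast(y_i/y_j)=P_{ij}/Q_{ij},\qquad P_{ij},Q_{ij}\in H^0(\X_{k[[t]]},\OO(d)),\qquad Q_{ij}\not\equiv0\bmod t.
\]
The integer $d$ does not depend on $p$.

Now let $p$ vary. A non-principal ultraproduct of the fields $k_p$ is algebraically closed, has the cardinality of the continuum, and contains $A$. So it is isomorphic to $\C$ over $A$. The foliated subschemes above are points of a fixed $A$-scheme of finite type, namely a relative Quot scheme over a Hilbert scheme. The sections $P_{ij}$ and $Q_{ij}$ have a fixed number of coordinates. Taking ultraproducts of the coefficients of all these power series gives a deformation $(\Y,\dG)$ over $\C[[t]]$ and sections $P_{ij},Q_{ij}$ on $\X_{\C[[t]]}$, with $Q_{ij}\not\equiv0$ modulo $t$.

These sections define a rational map $\Pi$ with values in $\Y$, which restricts to $\pi$ and sends $T_\dF$ to $T_\dG$. Indeed, these properties are polynomial identities of bounded degree which hold for all large $p$. Comparing ranks, we get $\dF=\Pi^\ast\dG$.

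Let $U\subseteq X^\circ$ be an affine open set on which $\OO(1)$ is trivial and $\pi^\ast y_j$ has no zeros. In characteristic $p$ we have $P_{ij}\in(Q_{ij},t^n)$ along $U$ for every $n$. For fixed $n$, this ideal membership is a first-order condition on the coefficients \cite{vdDS84}, so it holds over $\C$ as well. By Krull's intersection theorem, $\Pi$ is regular at the points of $U$. Thus $\Pi$ is a morphism on an open set containing $X^\circ$.

Finally, $(\Y,\dG)$, this open set and the morphism $\Pi$ are finitely presented data over $\widehat\OO_{S,0}=\C[[t]]$. By Artin's approximation theorem \cite[Thm.~1.12]{Art69}, data with the same properties and the same reduction modulo $t$ exist over an \'etale neighborhood of $0\in S$. \qed

\begin{remark}
Conditions (a) and (c) cannot be dropped, even for $X=\P^m$. If $\pi$ is an endomorphism of large degree, the pullbacks depend on fewer parameters than the foliations by curves of the same degree. If $\pi$ is the inverse of the blow-up of a point, the pullbacks have a zero of multiplicity at least two, while a general deformation has none. We do not know whether (b) is necessary.
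\end{remark}

\section{Irreducible components of spaces of foliations}

We now take $X=\P^n$ and prove the remaining theorems of the Introduction. Once $Y\subseteq\P^r$ is fixed, the space of rational maps $\P^n\dashrightarrow Y$ is the space of tuples of forms of the same degree, without common factor, that satisfy the equations of $Y$.

\begin{example}\label{ex:fibrations}
Let $Y=\P^{m_1}\times\dots\times\P^{m_s}$ and $n>m$, and let $\pi$ be given on the $i$-th factor by general forms of degree $\nu_i\geqslant1$. Its general fiber is open in a general complete intersection of positive dimension, which gives (a). Its critical locus has codimension at least $n-m+1\geqslant2$, which gives (b). The equation of a divisor of $Y$ pulls back to a nonconstant form, and this gives (c).

Another rational fibration is the map from a projective space of matrices to a Grassmannian that sends a matrix to its row space. It is smooth and surjective on its domain, with irreducible fibers.
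\end{example}

\subsection{Proof of Theorem \ref{components}}

The closure $\mathcal C$ in the statement is irreducible. Choose a general $\pi\in\mathcal M$, so that it lies on no other component, and a very general $\G$. Apply Theorem~\ref{main} to a smooth curve mapping to $\Fol^{m-1}(\P^n)$ through $\pi^\ast\G$. Since $Y$ is unirational we have $H^1(Y,\OO_Y)=0$, and $H^1(Y,T_Y)=0$ by hypothesis. So the resulting deformation of $(Y,M)$ is \'etale locally trivial.

As $\Pi$ is defined along $\P^n$ in codimension one, it is given by forms which have no common factor at $t=0$. It is therefore a curve through $\pi$ in the space of rational maps, and this curve lies in $\mathcal M$. Hence every irreducible curve through $\pi^\ast\G$ is contained in $\mathcal C$, and $\mathcal C$ is an irreducible component. \qed

\subsection{Proof of Theorem \ref{nonreduced}}

Choose homogeneous coordinates on $\P^n$ such that $\pi=([x_0:x_1],[y_1:\dots:y_m])$. Let $R_x$ and $R_y$ be the two radial fields and $\Omega$ the standard volume form of $\C^{m+2}$. A general $\G$ lifts to a field
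\[
v=\sum A_i\partial_{x_i}+\sum B_j\partial_{y_j},
\]
where $A_i$ and $B_j$ have bidegrees $(a+1,2)$ and $(a,3)$. Adding a multiple of $R_x$, we may assume that $v$ has zero divergence. The pullback foliation is defined by $\omega=i_{R_x}i_{R_y}i_v\Omega$. We have $i_v\omega=0$ and $L_v\omega=0$, so $L_{\tau v}\omega=0$ for every function $\tau$.

Let $\tau$ range over the span of the $a+1$ monomials $x_0^{-i}x_1^{-j}$ with $i,j\geqslant1$ and $i+j=a+2$. The only monomial in $x$ with two negative exponents that can occur in $\tau v$ is $x_0^{-1}x_1^{-1}$, and it occurs only in the $\tau B_j$. Its absence imposes at most $m\binom{m+2}{3}\leqslant a$ linear conditions. So for some $\tau\neq0$ we can write
\[
\tau v=w_0-w_1,
\]
where $w_i$ has poles only along $\{x_i=0\}$, $[R_x,w_i]=-2w_i$ and $[R_y,w_i]=2w_i$. The form $\eta=L_{w_0}\omega=L_{w_1}\omega$ is then polynomial. On $\{x_0\neq0\}$ the form $\omega+\varepsilon\eta$ is the transform of $\omega$ by an infinitesimal automorphism that commutes with homotheties. Hence $\eta$ is a Zariski tangent vector to $\Fol^{m-1}(\P^n)$.

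Suppose that $\eta=0$. Contracting with $R_x$ gives $i_{w_i}\omega=0$. Since $\omega$ has no zeros in codimension one, $w_i\equiv g_iv$ modulo $R_x$ and $R_y$, with $g_i$ regular on $\{x_i\neq0\}$. Then $\tau=g_0-g_1$, which is impossible. So $\eta\neq0$.

At a general point, the tangent space of the reduced component is spanned by the variations of $v$ and by the forms $L_w\omega$ with $w$ linear. These are sums of eigenvectors of $L_{R_x}$ whose weights differ from that of $\omega$ by at most one. The weight of $\eta$ differs from it by two. Therefore $\eta$ is not tangent to the reduced component. \qed

\subsection{Proof of Theorem \ref{sections}}

Let $\rho:\P^{n+r}\dashrightarrow\P^n$ be the projection that forgets the last $r$ coordinates. Multiplying these coordinates by $t$ gives a family of forms $\omega_t$, in which $\omega_0=\rho^\ast(\omega|_{\P^n})$ defines $(\pi\circ\rho)^\ast\G$ and has no zeros in codimension one. The map $\pi\circ\rho$ is a rational fibration, so Theorem~\ref{main} applies to this family. For $t\neq0$ the form $\omega_t$ is projectively equivalent to $\omega$, and the result follows. \qed

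\end{document}
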